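\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DEM}{\mathrm{DEM}}
\newcommand{\GS}{\mathrm{GS}}
\newcommand{\XOS}{\mathrm{XOS}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Mn}{M$^\natural$}

\title{The Exact Approximability of Combinatorial Contracts\\ for Small Teams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well optimal contracts can be approximated for a team of fixed size whose members choose sets of hidden, costly actions. One agent admits an FPTAS with demand queries. For two agents, recent work rules out a PTAS even under gross substitutes rewards, but leaves the achievable ratio open.

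Our answer is in terms of the \emph{demand gap}: the worst-case loss from using only equilibria that globally maximize the potential of the agents' game. For every fixed number of agents with positive action costs, and for gross substitutes, XOS, or subadditive rewards, the optimal approximation ratio equals the demand gap. A deterministic algorithm comes arbitrarily close to this ratio. Beating it takes exponentially many value and demand queries, and for rewards given by circuits it is impossible in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.

We then evaluate the gap. For two agents with gross substitutes rewards, the threshold is $1.488\ldots$, the root of $2\sqrt{r-1}=1+\ln r$. For XOS rewards it is $3.146\ldots$, the larger root of $r-\ln r=2$, for every fixed number of agents $n\ge2$. For subadditive rewards it is the same constant for two agents, and it grows as $\Theta(\sqrt n)$.
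\end{abstract}

\section{Introduction}

In a team with moral hazard, a principal (she) can reward the outcome of a project but cannot observe what each agent (he) contributed~\cite{Hol82}. In the \emph{multi-agent combinatorial-action} model of D\"utting, Ezra, Feldman and Kesselheim~\cite{DEFK25}, $n$ agents own $m$ costly actions, and a set function $f$ gives the probability that the selected actions lead to success. A contract promises agent $i$ a share $\alpha_i$ of the reward. The \emph{Optimal Contract Problem} asks for a contract and a pure Nash equilibrium $S$ that maximize $(1-\sum_i\alpha_i)f(S)$.

With one agent, the problem is solvable in polynomial time for gross substitutes (GS) rewards~\cite{DEFK21}, and it has an FPTAS for general rewards given demand queries~\cite{DEFK25}. With an unbounded number of agents, submodular rewards admit a constant approximation~\cite{DEFK25} and XOS rewards do not~\cite{EqualPay}. GS rewards then admit no PTAS, even if each agent has one action~\cite{FSS26}. These lower bounds rest on the difficulty of choosing whom to hire, and say nothing about a team of fixed size.

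Ezra, Feldman, Molina and Schlesinger~\cite{EFMS26} showed that small teams are hard as well. They isolated three obstacles: the number of critical contracts, the search among them, and the selection of an equilibrium. For two agents with GS rewards, they proved that a $64/63$-approximation needs exponentially many queries. They also gave an $8000\sqrt n$-approximation for subadditive rewards. Their work identifies the obstacles but does not measure how much they cost the principal. This is the question we study.

\begin{center}
\emph{How much of the optimal utility can be computed efficiently for a small team,\\ and what separates that part from the rest?}
\end{center}

\subsection{Our Framework}

Every contract $\alpha$ induces a weighted potential game~\cite{MS96}, with potential $f(S)-\sum_i c(S_i)/\alpha_i$, where $c(S_i)$ is the cost borne by agent $i$~\cite{DDPP24,DEFK25}. The equilibria are the profiles at which no single agent can raise the potential. A demand query returns a \emph{global} maximizer, and we call such a profile a \emph{demand equilibrium}.

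Let $\OPT$ be the optimal principal utility, and let $\DEM$ be the best utility over all contracts and their demand equilibria. The \emph{demand gap} $\Gamma_n(\cC)$ is the supremum of $\OPT/\DEM$ over $n$-agent instances with positive costs and rewards in the class $\cC$. For one agent it equals $1$. Its definition involves no computation, and it can be large on instances small enough to solve by hand.

\subsection{Our Results}

\paragraph{The Threshold Theorem (Hardness Equals the Demand Gap).}
Our main result identifies the demand gap with the best achievable approximation ratio.

\begin{introtheorem}[Theorems~\ref{thm:fptas} and~\ref{thm:lift}]\label{thm:main}
Fix $n$, let $\cC$ be the class of GS, XOS, or subadditive rewards, and consider the $n$-agent Optimal Contract Problem with positive costs. For every $\eps>0$:
\begin{enumerate}
\item There is a deterministic polynomial-time $(\Gamma_n(\cC)+\eps)$-approximation using value and demand queries. Value queries suffice for GS.
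\item Every randomized $(\Gamma_n(\cC)-\eps)$-approximation makes $2^{\Omega(m)}$ value and demand queries.
\item If both oracles are supplied as circuits, there is no polynomial-time $(\Gamma_n(\cC)-\eps)$-approximation unless $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{introtheorem}

One algorithm is optimal for all three classes and all fixed team sizes: it issues demand queries on a grid of contracts. In the hard instances, the contract that supports the good equilibrium is public. Of the three obstacles in~\cite{EFMS26}, equilibrium selection alone therefore forces the entire worst-case loss. The same construction rules out every constant approximation for the Equilibrium Selection Problem with two agents and GS rewards (Corollary~\ref{cor:select}), where~\cite{EFMS26} ruled out a PTAS.

\paragraph{Gross Substitutes Rewards (The Two-Agent Threshold).}
By the \emph{threshold} of a problem we mean the infimum of its polynomial-time approximation ratios with value and demand queries. The next two theorems hold whether or not zero costs are allowed.

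\begin{introtheorem}[Theorem~\ref{thm:gs}]
For two agents with GS rewards, the threshold is $\rho_{\GS}=1.488\ldots$, the unique root of $2\sqrt{r-1}=1+\ln r$.
\end{introtheorem}

\paragraph{XOS and Subadditive Rewards (The Effect of Team Size).}
Under XOS rewards the threshold jumps when the second agent arrives, and further agents do not raise it. Under subadditive rewards it is unbounded.

\begin{introtheorem}[Theorem~\ref{thm:xos} and Proposition~\ref{prop:sa}]
For XOS rewards and every fixed $n\ge2$, the threshold is $\rho=3.146\ldots$, the larger root of $r-\ln r=2$. For subadditive rewards, it is $\rho$ when $n=2$, and it is $\Theta(\sqrt n)$ as a function of the fixed team size $n$.
\end{introtheorem}

The earlier $\Omega(\sqrt n)$ bound~\cite{DEFK23} uses one action per agent and can be overcome in time exponential in $n$. Ours holds for running times with any dependence on $n$.

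Table~\ref{tab} summarizes the results. Theorem~\ref{thm:main} does not cover the submodular class, which our construction need not preserve. For that class we prove a separate lower bound (Proposition~\ref{prop:submod}), and the exact threshold remains open. We also have no closed form for the GS and subadditive gaps when $n\ge3$.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
Reward class & Bounds in~\cite{DEFK25,EFMS26} & $n=2$ & Fixed $n\ge3$\\
\midrule
GS & $[64/63,\ O(1)]$ & $1.488\ldots$ & $\Gamma_n(\GS)\le\rho$\\
Submodular & $[64/63,\ O(1)]$ & $[2.357,\ 3.147]$ & $[2.357,\ 3.147]$\\
XOS & $[64/63,\ O(\sqrt n)]$ & $3.146\ldots$ & $3.146\ldots$\\
Subadditive (SA) & $[64/63,\ O(\sqrt n)]$ & $3.146\ldots$ & $\Gamma_n(\SA)=\Theta(\sqrt n)$\\
\bottomrule
\end{tabular}
\caption{Approximation thresholds for teams of fixed size with positive costs.}\label{tab}
\end{table}

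\subsection{Our Techniques}

\paragraph{Smoothing (Removing Local Maxima).}
We turn any instance with a demand gap into a hard family. This follows the paradigm of Raghavendra's theorem for constraint satisfaction~\cite{Rag08} and, more closely, of Vondr\'ak's symmetry gap~\cite{Von13}.

We replace each action by a large block of copies and assign the selected copies optimally to many parallel projects. The reward becomes a concave function of the block counts. Its kinks still sustain equilibria that do not maximize the potential, so we smooth it by a Moreau envelope~\cite{Mor65}. In effect, the reward function may itself buy a few missing actions and sell a few selected ones, at prices that move with the amount traded. In games with smooth concave potentials, equilibria maximize the potential (see Neyman~\cite{Ney97}). We prove a discrete version, which bounds the optimum of the smoothed instance by about $\DEM$.

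\paragraph{Planting (Restoring One Equilibrium).}
We draw a random set $H$ representing the optimal equilibrium and restrict the trade: only actions in $H$ may be bought, and only actions outside $H$ may be sold. At a typical profile there are plenty of both kinds, so the restriction has no effect. At $H$ there are none. The kink returns, and $H$ is an equilibrium. The restriction is a network flow constraint, which is why it preserves gross substitutes. It can only lower rewards, so it is hidden from demand queries too. Hiding a set by lowering values is an idea from~\cite{DEFK25,EFMS26}. The passage to circuits uses the list-decoding method of Dobzinski and Vondr\'ak~\cite{DV12}.

\paragraph{Evaluating the Gap (Integration Along Rays).}
Along a ray of contracts, the demand equilibria are the best responses of one fictitious agent. We can therefore use the single-agent integration argument and equal-revenue instances of~\cite{DRT19}. We combine these with lower bounds on the potential at a rescaled contract, in the spirit of~\cite{Lifting,EFMS26}. For GS rewards we also use the best-response monotonicity of~\cite{OneAction}.

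\section{Model and Preliminaries}\label{sec:model}

The agents $i\in[n]$ own disjoint action sets $T_i$, whose union $T$ has size $m$. Action $j$ costs $c_j\ge0$. The reward $f:2^T\to[0,1]$ is monotone, and $f(\emptyset)=0$. All input numbers are rational. Running time is measured in $m$ and in the bit length of the costs and oracle answers. Scaling $f$ and $c$ together preserves equilibria and ratios, so we allow rewards above $1$ when convenient.

For $S\subseteq T$ and $R\subseteq[n]$, write $S_i=S\cap T_i$, $S_{-i}=S\setminus T_i$ and $S_R=\bigcup_{i\in R}S_i$. For a vector $x$, write $x(R)=\sum_{i\in R}x_i$. Unit vectors are denoted by $e_i$, and $z^+=\max\{z,0\}$.

\paragraph{Utilities and Equilibria.}
A contract is a vector $\alpha\in[0,1]^n$ with total share $|\alpha|=\sum_i\alpha_i$. At a profile $S$, agent $i$ has utility $\alpha_if(S)-c(S_i)$, and the principal has utility $(1-|\alpha|)f(S)$. The profile is an \emph{equilibrium} if no agent gains by changing his own set of actions. The \emph{utility} of a pair $(\alpha,S)$ always means the principal's utility.

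\paragraph{Optimization Problems.}
The largest utility of a contract together with one of its equilibria is $\OPT$. A $\gamma$-approximation for the Optimal Contract Problem returns such a pair with utility at least $\OPT/\gamma$. A randomized algorithm must do so with probability at least $2/3$. In the Equilibrium Selection Problem the contract is given, and only the equilibrium is chosen.

\paragraph{Reward Classes and Oracle Access.}
A value query returns $f(S)$. A demand query at prices $q\ge0$ returns a \emph{demanded set}, that is, a maximizer of $f(S)-q(S)$. A reward $f$ is:
\begin{itemize}
\item \emph{GS} if, whenever $S$ is demanded and some prices rise, some set demanded at the new prices contains all actions of $S$ whose prices did not change;
\item \emph{submodular} if $f(S\cup\{j\})-f(S)$ is nonincreasing in $S\subseteq T\setminus\{j\}$;
\item \emph{XOS} if every $S$ has \emph{supporting prices} $q\ge0$, meaning that $q(S)=f(S)$ and $q(S')\le f(S')$ for all $S'\subseteq S$;
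\item \emph{subadditive} if $f(S\cup S')\le f(S)+f(S')$ for all $S,S'$.
\end{itemize}
Each class is contained in the next. For GS rewards, the greedy algorithm answers demand queries using value queries.

\paragraph{Demand Equilibria.}
For a contract $\beta$, define the potential and its maximum by
\[
\phi_\beta(X)=f(X)-\sum_{i:\beta_i>0}\frac{c(X_i)}{\beta_i},\qquad \Phi(\beta)=\max_X\phi_\beta(X),
\]
except that $\phi_\beta(X)=-\infty$ if $X$ contains an action of an agent with zero share. For $s\ge0$,
\begin{equation}\label{eq:scale}
(1+s)\,\phi_{(1+s)\beta}(X)=\phi_\beta(X)+sf(X).
\end{equation}

\begin{definition}
A \emph{demand equilibrium} of $\beta$ is a maximizer of $\phi_\beta$. The supremum of $(1-|\beta|)f(D)$ over all contracts $\beta$ and their demand equilibria $D$ is $\DEM$. The \emph{demand gap} $\Gamma_n(\cC)$ is the supremum of $\OPT/\DEM$ over $n$-agent instances with $f\in\cC$, positive costs and $\OPT>0$.
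\end{definition}

A demand equilibrium is an equilibrium: a profitable deviation by a paid agent would raise the potential, and an unpaid agent is content to do nothing. One demand query finds it, with price $2$ on the actions of unpaid agents. We abbreviate $U=\DEM$ throughout.

For $\omega\ge0$ with $|\omega|=1$, let
\[
W_\omega(b)=b\,\Phi(b\omega)=\max_X\Big\{bf(X)-\sum_{i:\omega_i>0}c(X_i)/\omega_i\Big\},
\]
where $X$ uses only agents with $\omega_i>0$. Note that $W_\omega(0)=0$.

\begin{lemma}\label{lem:ray}
For $0\le a\le b<1$, we have $W_\omega(b)-W_\omega(a)\le U\ln\frac{1-a}{1-b}$.
\end{lemma}

\begin{proof}
The function $W_\omega$ is continuous and piecewise linear. Its slope at $t$ is the reward of a demand equilibrium of $t\omega$, which is at most $U/(1-t)$. Integrating gives the claim.
\end{proof}

\begin{lemma}\label{lem:eq}
Let $S$ be an equilibrium of $\alpha$, where $|\alpha|<1$.
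\begin{enumerate}
\item[(a)] Suppose that $R\subseteq[n]$ and $x\ge0$ satisfy $f(S_R)\ge x(R)$ and $c(S_i)\le\alpha_ix_i$ for $i\in R$. Then $(b-\alpha(R))\,x(R)\le U\ln\frac1{1-b}$ for all $b\in[0,1)$.
\item[(b)] For every $i$ and $b\in[\alpha_i,1)$, we have $bf(S_i)\le\alpha_if(S)+U\ln\frac{1-\alpha_i}{1-b}$.
\item[(c)] If $f$ is subadditive, then $c(S_i)\le\alpha_if(S_i)$ for all $i$, and $\sum_i(1-\alpha_i)f(S_i)\le18nU$.
\end{enumerate}
In particular, for subadditive rewards, $\OPT>0$ implies $U>0$.
\end{lemma}

\begin{proof}
(a) Assume $R\neq\emptyset$. For $\zeta>0$, let $\omega_i$ be proportional to $\alpha_i+\zeta$ on $R$ and zero elsewhere. The profile $S_R$ shows that $W_\omega(b)\ge(b-\alpha(R)-n\zeta)x(R)$. Apply Lemma~\ref{lem:ray} with $a=0$, and let $\zeta\to0$.

(b) For $X\subseteq T_i$, monotonicity and equilibrium give
\[
\alpha_if(X)-c(X)\le\alpha_if(X\cup S_{-i})-c(X)\le\alpha_if(S)-c(S_i).
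\]
Thus $W_{e_i}(\alpha_i)\le\alpha_if(S)-c(S_i)$, whereas $W_{e_i}(b)\ge bf(S_i)-c(S_i)$. Apply Lemma~\ref{lem:ray}.

(c) Deviating to the empty set does not help, so $c(S_i)\le\alpha_i(f(S)-f(S_{-i}))\le\alpha_if(S_i)$. If $\alpha_i\le1/2$, part (a) with $R=\{i\}$, $x_i=f(S_i)$ and $b=3/4$ gives $f(S_i)\le6U$. At most one agent $h$ has a larger share. For him, part (b) with $b=(1+\alpha_h)/2$ and subadditivity give $(1-\alpha_h)f(S_h)\le2f(S_{-h})+2U\le12nU$.
\end{proof}

\section{Optimization over Demand Equilibria}

\begin{theorem}\label{thm:fptas}
For fixed $n$ and subadditive rewards, a deterministic algorithm with value and demand queries finds a contract and a demand equilibrium of utility at least $(1-\eps)\DEM$, in time polynomial in the input size and $1/\eps$.
\end{theorem}

For $n=1$ this is a weakly polynomial form of the FPTAS in~\cite{DEFK21,DEFK25}. With more agents, the reward of a demand equilibrium need not be monotone in a single share. We therefore scale up all shares slightly and let this absorb the rounding error.

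\begin{proof}
We obtain $(1-4\eps)U$ for $\eps\le1/4$. Compute $w=\max_i\Phi(e_i)$. If $\OPT>0$, then Lemma~\ref{lem:eq}(c) gives $c(S_i)<f(S_i)$ for some agent at an optimal equilibrium, so $w>0$. Hence, if $w=0$, we may return the zero contract and the empty profile. Otherwise, paying only the maximizing agent the share $1-w/2$ yields reward at least $w/2$. Thus $U\ge w^2/4$.

Let $c_{\min}$ be the least positive cost, or $1$ if there is none. Set
\[
\tau=\min\Big\{\frac{c_{\min}}2,\frac{\eps w^2}{4n}\Big\},\qquad\eta=\frac{\eps^2}{36n}.
\]
Let $\mathcal G$ consist of $0$ and all $b\in(0,1)$ such that $b/(1-b)=\tau(1+\eta)^k\le1/\tau$ for some integer $k\ge0$. The algorithm computes a demand equilibrium of every contract in $\mathcal G^n$ and returns the best pair. Since $|\mathcal G|=O(n\eps^{-2}\log(1/\tau))$, the running time is as claimed.

Take a contract $\beta$ and a demand equilibrium $D$ of utility at least $(1-\eps)U$. Raise every share in $(0,\tau)$ to $\tau$. This keeps $D$ a demand equilibrium, because at such shares every action of positive cost has price at least $2$. Put $\sigma=1-|\beta|$. Now $\sigma f(D)\ge(1-2\eps)U\ge U/2$.

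Let $s=\eps\sigma$. Then $1-(1+s)|\beta|\ge(1-\eps)\sigma\ge\tau$, so each positive coordinate $b$ of $(1+s)\beta$ has $b/(1-b)\in[\tau,1/\tau]$. Round every coordinate down to $\mathcal G$, obtaining $\beta'$. If $b$ is rounded to $b'$, then $1/b'-1\le(1+\eta)(1/b-1)$. Hence, for $\beta_i>0$,
\[
\frac1{(1+s)\beta_i}\le\frac1{\beta'_i}\le\frac{1+\eta(1-\beta_i)}{(1+s)\beta_i}.
\]
Let $D'$ be any demand equilibrium of $\beta'$. By \eqref{eq:scale} and Lemma~\ref{lem:eq}(c),
\begin{align*}
\phi_\beta(D')+sf(D')&\ge(1+s)\phi_{\beta'}(D')\ge(1+s)\phi_{\beta'}(D)\\
&\ge\phi_\beta(D)+sf(D)-\eta\sum_i(1-\beta_i)f(D_i)\\
&\ge\phi_\beta(D)+sf(D)-18n\eta U.
\end{align*}
Since $\phi_\beta(D)\ge\phi_\beta(D')$ and $U\le2\sigma f(D)$, we get $f(D')\ge(1-\eps)f(D)$. The pair $(\beta',D')$ therefore has utility at least $(1-\eps)^2\sigma f(D)\ge(1-4\eps)U$.
\end{proof}

\section{From the Demand Gap to Inapproximability}\label{sec:lift}

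The following theorem gives parts 2 and 3 of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lift}
Let $\cC\in\{\GS,\XOS,\SA\}$ and $1\le\gamma<\Gamma_n(\cC)$. Every randomized $\gamma$-approximation for $n$ agents with positive costs and rewards in $\cC$ makes $2^{\Omega(m)}$ value and demand queries. If both oracles are given as circuits, no such algorithm runs in polynomial time unless $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\paragraph{Proof overview.}
From one fixed instance with gap above $\gamma$, we build a reference instance and a family of planted instances. Up to a common scale and a small error, each planted instance has an equilibrium of utility $\OPT$, while the reference instance has none above $\DEM$. A fixed query almost never distinguishes them.

\subsection{Construction of the Hard Family}

Fix a \emph{base instance} $(T,f,c)$ with $f\in\cC$, $0\le f\le1$ and positive costs, and fix $\delta>0$, such that $\gamma(U+\delta)<\OPT-\delta$. In this section, $U$, $\OPT$, $\phi$ and $\Phi$ refer to the base instance, and $d=|T|$ is a constant.

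Take an optimal pair $(\alpha,S)$. The contract is rational, since each share is the least solution of finitely many rational linear inequalities. Unpaid agents take no action, and this remains a best response at any share below the least cost. After giving them tiny rational shares, we may assume that all $\alpha_i$ are positive and that $(1-|\alpha|)f(S)\ge\OPT-\delta$.

Set $p_j=c_j/\alpha_i$ for $j\in T_i$. Fix integers $P\ge1+\max_jp_j$ and $Q\ge\max\{2,6dP/\delta\}$. For a large integer $\kappa$, let
\[
K=\kappa^2,\qquad L=2PK,\qquad N=QL,\qquad C=dPL.
\]

\paragraph{Actions.}
Replace each $j\in T$ by a block $B^j$ of at least $44QN$ copies, with the same owner and cost as $j$. For a set $X$ of copies, write $X^j=X\cap B^j$ and $x_j=|X^j|$.

\paragraph{Pooled reward.}
For $y\in\mathbb R^T_{\ge0}$, define
\begin{equation}\label{eq:F}
F(y)=\max\Big\{\sum_{D\subseteq T}\mu_Df(D)+P\sum_j\ell_j\ :\ \mu\ge0,\ \sum_D\mu_D=N,\ 0\le\ell_j\le L,\ \ell_j+\sum_{D\ni j}\mu_D\le y_j\ \ \forall j\Big\}.
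\end{equation}
The supply $y$ is divided among $N$ copies of the project and a small reserve. The reserve accepts up to $L$ units of each type at value $P$ per unit. The function $F$ is nonnegative and concave, and for $t\ge0$,
\begin{equation}\label{eq:slope}
0\le F(y+te_j)-F(y)\le Pt.
\end{equation}
Indeed, withdrawing a unit loses $P$ in the reserve and at most $1$ in the projects. The upper bound is attained if $y_j+t\le L$, and the lower bound is attained if $y_j\ge N+L$.

\paragraph{Reference instance.}
Let $\psi_j(z)=p_jz-z^2/(2K)$, which can be read as the revenue from selling $z$ units of type $j$. Note that $\psi_j\le P^2K/2=PL/4$. Define
\begin{equation}\label{eq:g}
g^\circ(X)=G(x)=\max_{y\in\mathbb Z^T_{\ge0}}\Big\{F(y)+\sum_j\psi_j(x_j-y_j)\Big\}.
\end{equation}

\paragraph{Planted instances.}
A \emph{hidden set} $H$ contains exactly $h_j=L+N\cdot\ind[j\in S]$ actions of each block $B^j$. Define $g^H(X)$ by the maximum in \eqref{eq:g}, restricted to the vectors $y$ with
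\begin{equation}\label{eq:adm}
|X^j\cap H^j|\le y_j\le|X^j\cup H^j|\qquad\text{for all }j.
\end{equation}
The vector $y=x$ is always allowed, so $F(x)\le g^H(X)\le g^\circ(X)$.

The rewards are $f^\circ=g^\circ+C$ and $f^H=g^H+C$ on nonempty sets, and $0$ on the empty set. They are at most $N+3C$, and we leave the division by this common factor implicit.

\begin{lemma}\label{lem:class}
The rewards $f^\circ$ and $f^H$ are monotone and belong to $\cC$.
\end{lemma}

The proof is in Appendix~\ref{app:class}. It uses the next lemma, which says that little is traded.

\begin{lemma}\label{lem:trade}
Let $y$ attain $g^\circ(X)$ or $g^H(X)$, and let $z=x-y$. Then $|z_j|\le L/2$ for all $j$. Moreover, $z_j>0$ implies $y_j\ge L$, and $z_j<0$ implies $y_j\le N+L$.
\end{lemma}

\begin{proof}
Moving $y_j$ one unit toward $x_j$ preserves feasibility. If $z_j>0$, optimality gives
\[
0\le F(y+e_j)-F(y)\le p_j-\frac{2z_j-1}{2K}<P.
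\]
If $z_j<0$, it gives
\[
P\ge F(y)-F(y-e_j)\ge p_j+\frac{2|z_j|-1}{2K}>0.
\]
In both cases the integer $|z_j|$ is at most $PK+1/2$, hence at most $PK=L/2$. The other two claims follow from the equality cases of \eqref{eq:slope}.
\end{proof}

\subsection{Equilibrium Analysis}

\begin{lemma}[Completeness]\label{lem:complete}
Under $f^H$, the set $H$ is an equilibrium of $\alpha$, and $f^H(H)\ge Nf(S)$.
\end{lemma}

\begin{proof}
Filling the reserve and taking $\mu_S=N$ shows that $g^H(H)\ge F(h)\ge Nf(S)+C$. Fix an agent $i$ and a profile $X$ that differs from $H$ only in his actions. Since $f^H\le g^H+C$, with equality at $H$, it suffices to prove
\begin{equation}\label{eq:goal}
g^H(X)-\sum_{j\in T_i}p_jx_j\le Nf(S)+C-\sum_{j\in T_i}p_jh_j.
\end{equation}

Let $y$ attain $g^H(X)$, and let $(\mu,\ell)$ attain $F(y)$. For $j\notin T_i$, we have $X^j=H^j$, so \eqref{eq:adm} forces $y_j=x_j=h_j$. For $j\in T_i$, we have $\psi_j(x_j-y_j)\le p_j(x_j-y_j)$. The left side of \eqref{eq:goal} is therefore at most $F(y)-\sum_{j\in T_i}p_jy_j$.

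Put $\nu_j=\sum_{D\ni j}\mu_D$. The constraints of \eqref{eq:F} give
\begin{align*}
P\ell_j-p_jy_j&\le(P-p_j)L-p_j\nu_j&&\text{for }j\in T_i,\\
P\ell_j&\le PL&&\text{for }j\in S\setminus T_i,\\
P\ell_j&\le PL-P\nu_j&&\text{for }j\notin S\cup T_i.
\end{align*}
Summing these bounds,
\[
F(y)-\sum_{j\in T_i}p_jy_j\le C-Lp(T_i)+\sum_D\mu_D\big(f(D)-P|D_{-i}\setminus S|-p(D_i)\big).
\]
As $f$ is monotone and $f\le1\le P$, we have $f(D)-P|D_{-i}\setminus S|\le f(D_i\cup S_{-i})$. Since $S$ is an equilibrium of the base instance, $f(D_i\cup S_{-i})-p(D_i)\le f(S)-p(S_i)$. This proves \eqref{eq:goal}.
\end{proof}

We next show that every equilibrium of the reference instance corresponds to an almost global maximizer of the base potential.

\begin{lemma}\label{lem:smooth}
Let $X\ne\emptyset$ be an equilibrium of a contract $\beta$ under $f^\circ$, and let $\eta=3dP/\kappa$. Some $D\subseteq T$ satisfies
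\[
\phi_\beta(D)\ge\Phi(\beta)-2d\eta\qquad\text{and}\qquad f^\circ(X)\le Nf(D)+3C.
\]
\end{lemma}

\begin{proof}
\emph{Prices.} Let $y$ maximize the objective of \eqref{eq:g} over all \emph{real} $y\ge0$, and let $V\ge G(x)$ be its value. Put $z=x-y$ and $\lambda_j=\psi_j'(z_j)=p_j-z_j/K$. Since $F$ is concave and each $\psi_j$ is differentiable, first-order optimality says that
\begin{equation}\label{eq:foc}
y\text{ maximizes }F(y')-\lambda\cdot y'\text{ over }y'\in\mathbb R^T_{\ge0}.
\end{equation}
By \eqref{eq:slope}, $\lambda_j\ge0$, and so $z_j\le L/2$. Also $\lambda_j\le P$. This follows from \eqref{eq:slope} if $y_j>0$, and from $z_j\ge0$ if $y_j=0$.

Let $(\mu,\ell)$ attain $F(y)$, and choose $D$ in the support of $\mu$ with the largest reward. Then
\[
f^\circ(X)\le V+C\le Nf(D)+C+C/4+C.
\]
Moreover, $D$ is demanded under $f$ at prices $\lambda$. Otherwise, moving its mass to a demanded set and changing $y$ accordingly would contradict \eqref{eq:foc}.

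\emph{Deviations.} Evaluate $G(x\pm\kappa e_j)$ at the integer vector $\lceil y\rceil$. With $\Delta=\pm\kappa e_j-(\lceil y\rceil-y)$, expanding the quadratics gives
\begin{equation}\label{eq:dev}
G(x\pm\kappa e_j)\ge V+\lambda\cdot\Delta-\frac{\|\Delta\|_2^2}{2K}\ge V\pm\kappa\lambda_j-dP-\frac{\kappa^2+d}{K}\ge G(x)+\kappa(\pm\lambda_j-\eta).
\end{equation}
For $j\in T_i$, let $\pi_j=c_j/\beta_i\in(0,\infty]$, so that $\phi_\beta(D')=f(D')-\pi(D')$ for all $D'$.

First, $\lambda_j\le\pi_j+\eta$ for every $j$. If $x_j+\kappa\le|B^j|$, this follows from \eqref{eq:dev}, because the owner does not gain by adding $\kappa$ copies. Otherwise $y_j\ge x_j-L/2>N+L$. There $F$ is constant in coordinate $j$, so \eqref{eq:foc} gives $\lambda_j=0$.

Second, $\pi_j\le\lambda_j+\eta$ for every $j\in D$. Since $D$ is demanded, $\lambda_j\le1<P$. By \eqref{eq:foc} and the upper equality case of \eqref{eq:slope}, $y_j\ge L$. Hence $x_j=y_j+K(p_j-\lambda_j)\ge L-K>\kappa$. The owner of $j$ thus takes costly actions, so his share is positive. He does not gain by dropping $\kappa$ copies, and \eqref{eq:dev} gives the claim.

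Consequently, for every $D'\subseteq T$,
\[
\phi_\beta(D)\ge f(D)-\lambda(D)-d\eta\ge f(D')-\lambda(D')-d\eta\ge\phi_\beta(D')-2d\eta.\qedhere
\]
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
For large $\kappa$, the optimal utility under $f^\circ$ is at most $N(U+\delta)$.
\end{lemma}

\begin{proof}
Consider an equilibrium $X\ne\emptyset$ of a contract $\beta$ with $|\beta|\le1$. Take $D$ from Lemma~\ref{lem:smooth}, and let $s=\sqrt{2d\eta}$. We claim that $(1-|\beta|)f(D)\le U+2s$.

If $(1+s)|\beta|>1$, then $1-|\beta|<s$ and the claim holds. Otherwise, let $D'$ be a demand equilibrium of $(1+s)\beta$. By \eqref{eq:scale},
\[
s\big(f(D)-f(D')\big)\le\phi_\beta(D')-\phi_\beta(D)\le s^2.
\]
So $(1-|\beta|)f(D)\le(1-(1+s)|\beta|)f(D')+2s\le U+2s$.

The utility of $(\beta,X)$ is therefore at most $N(U+2s)+3C$. Finally, $3C/N=3dP/Q\le\delta/2$, and $s\to0$ as $\kappa\to\infty$.
\end{proof}

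\subsection{Oracle Lower Bound}

Say that $X$ \emph{touches} $H$ if some block has $x_j\le2N$ and $|X^j\cap H^j|\ge L/2$.

\begin{lemma}\label{lem:touch}
If $X$ does not touch $H$, then $f^H(X)=f^\circ(X)$. A fixed set $X$ touches a uniformly random hidden set with probability at most $d\,2^{-L/2}$.
\end{lemma}

\begin{proof}
Let $y$ attain $g^\circ(X)$. We check \eqref{eq:adm} using Lemma~\ref{lem:trade}. There is nothing to check if $y_j=x_j$.

Suppose that $y_j>x_j$. Then $x_j<N+L\le2N$, so $|X^j\cap H^j|<L/2$. Hence $|H^j\setminus X^j|>L/2\ge y_j-x_j$, which gives $y_j\le|X^j\cup H^j|$.

Suppose that $y_j<x_j$. If $x_j\le2N$, then $|X^j\cap H^j|<L\le y_j$. Otherwise $y_j>2N-L/2\ge h_j\ge|X^j\cap H^j|$.

For the probability, take a union bound over the subsets of $X^j$ of size $L/2$. Each block contributes at most
\[
\binom{2N}{L/2}\Big(\frac{2N}{44QN}\Big)^{L/2}\le\Big(\frac{4\mathrm eQ}{22Q}\Big)^{L/2}\le2^{-L/2}.\qedhere
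\]
\end{proof}

We state the last step in general form, since we use it again in Section~\ref{sec:submod}.

\begin{lemma}\label{lem:yao}
Fix the actions and costs. Let $f^\circ$ be a reward, and let $f^H\le f^\circ$ be a random reward with $\Pr[f^H(X)\ne f^\circ(X)]\le\xi$ for every $X$. Let demand queries break ties by a fixed order on sets. An algorithm making $q$ queries to $f^H$ returns a contract and equilibrium of utility above the optimum of $f^\circ$ with probability at most $(q+2)\xi$.
\end{lemma}

\begin{proof}
Fix the algorithm's random bits and run it on $f^\circ$. Record each set whose value is queried, each answer to a demand query, and the output profile. If the output is not an equilibrium under $f^\circ$, also record one profitable deviation.

With probability at least $1-(q+2)\xi$, the two rewards agree on all recorded sets. In that event, each recorded demand answer is also demanded under $f^H$. No new set is demanded at those prices, because $f^H\le f^\circ$. The run on $f^H$ is therefore identical. Its output either fails to be an equilibrium, or is an equilibrium under $f^\circ$ with the same utility.
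\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Given a large $m$, take the largest $\kappa$ with $44dQN\le m$, and choose block sizes summing to $m$. Then $L=\Omega(m)$. By Lemma~\ref{lem:class}, the planted rewards lie in $\cC$. By Lemma~\ref{lem:complete}, a $\gamma$-approximation on a planted instance has utility at least $N(\OPT-\delta)/\gamma>N(U+\delta)$. By Lemma~\ref{lem:sound}, this exceeds the optimum of $f^\circ$. Lemmas~\ref{lem:touch} and~\ref{lem:yao} now give the query bound. The claim about circuits is proved in Appendix~\ref{app:np}.
\end{proof}

\begin{corollary}\label{cor:select}
For two agents with GS rewards, every constant-factor approximation for the Equilibrium Selection Problem makes $2^{\Omega(m)}$ queries.
\end{corollary}

\begin{proof}
The construction and its lemmas apply to any equilibrium of a contract with positive rational shares. Give the agents one action each, with weights $1$ and $\eps$ and costs $1/4$ and $\eps/8$. Let $f$ be the largest selected weight, and let $\alpha=(1/4,1/4)$. The first action alone is an equilibrium $S$. The second alone is the unique maximizer of $\phi_\alpha$.

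For large $Q$ and $\kappa$, Lemma~\ref{lem:smooth} bounds the reward of every reference equilibrium of $\alpha$ by $2\eps N$. Each planted instance has one of reward at least $N$. The proof of Lemma~\ref{lem:yao} applies with the contract fixed, and $\eps>0$ is arbitrarily small.
\end{proof}

\section{The Value of the Demand Gap}

The upper bounds on $\OPT/\DEM$ in this section allow zero costs, and the lower bounds use positive costs. Together with Theorems~\ref{thm:fptas} and~\ref{thm:lift}, they give the thresholds under either convention. Adding idle agents shows that $\Gamma_n$ is nondecreasing in $n$.

The lower bounds share an equal-revenue \emph{ladder}. Given rationals $A>0$ and $0<b_0<\dots<b_k=1-A$, put
\[
R_{-1}=0,\qquad R_t=\frac A{1-b_t},\qquad C_t=\sum_{l=0}^tb_l(R_l-R_{l-1}).
\]
Then $R_k=1$. For $b\in[b_0,b_k]$,
\begin{equation}\label{eq:ladder}
\max_t\,(bR_t-C_t)=\sum_l(b-b_l)^+(R_l-R_{l-1})\le A\ln\frac{1-b_0}{1-b},
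\end{equation}
because the middle term is a lower Riemann sum for $\int_{b_0}^bA/(1-s)\,ds$. Taking $b=b_k$ and letting the mesh tend to zero gives
\begin{equation}\label{eq:top}
C_k\longrightarrow1-A-A\ln\frac{1-b_0}A.
\end{equation}

\subsection{Two Agents with Gross Substitutes Rewards}

The function $2\sqrt{r-1}-1-\ln r$ increases from $-1$ to infinity on $[1,\infty)$. Its root is $\rho_{\GS}$.

\begin{theorem}\label{thm:gs}
Every two-agent GS instance has $\OPT\le\rho_{\GS}\cdot\DEM$, and $\Gamma_2(\GS)=\rho_{\GS}$.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $(\alpha,S)$ be optimal with positive utility, and scale so that $f(S)=1$. Replace any zero share by a small $\zeta>0$, which tends to zero at the end. Each agent now either best responds at $S$ or has $c(S_i)=0$. Put
\[
a=|\alpha|,\qquad\sigma=1-a,\qquad r=\sigma/U,\qquad x_i=c(S_i)/\alpha_i.
\]
We may assume $r>1$.

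For each $i$, the contract $\alpha_ie_i$ has a demand equilibrium $D^i$ with $c(D^i)\ge c(S_i)$. This is trivial if $c(S_i)=0$. Otherwise, price each $j\in T_i$ at $c_j/\alpha_i$, price $S_{-i}$ at zero, and give all other actions prohibitive prices. Then $S$ is demanded. Now make the prices of $S_{-i}$ prohibitive too. By GS, some demanded set contains $S_i$.

It follows that $\Phi(\alpha_ie_i)+x_i\le f(D^i)\le U/(1-\alpha_i)$. Subadditivity gives $\Phi(\alpha)\le\Phi(\alpha_1e_1)+\Phi(\alpha_2e_2)$. By convexity of $1/(1-t)$,
\[
\Phi(\alpha)+x_1+x_2\le\frac U{1-\alpha_1}+\frac U{1-\alpha_2}\le U\Big(1+\frac1\sigma\Big).
\]
Apply Lemma~\ref{lem:ray} with $\omega=\alpha/a$ and $b=1-U>a$. Since $W_\omega(b)\ge b-a(x_1+x_2)$ and $W_\omega(a)=a\Phi(\alpha)$,
\[
U\ln r\ge1-U-a\big(\Phi(\alpha)+x_1+x_2\big)\ge1-U-aU\Big(1+\frac1\sigma\Big).
\]
Dividing by $U=\sigma/r$ and substituting $a=1-\sigma$ gives
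\[
1+\ln r\ge\sigma+\frac{r-1}\sigma\ge2\sqrt{r-1}.
\]
Hence $r\le\rho_{\GS}$.

\emph{Lower bound.} Fix a rational $r\in(1,\rho_{\GS})$. Choose a rational $\sigma\in(0,1)$ near $\sqrt{r-1}$ such that $\sigma+(r-1)/\sigma<1+\ln r$. Take a ladder with $A=\sigma/r$ and $b_0=a=1-\sigma$. Let
\[
\delta_0=R_0-A,\qquad\delta_t=R_t-R_{t-1}\ \ (t\ge1),\qquad w_t=\frac{b_t\delta_t}a,\qquad w=\sum_tw_t.
\]
By \eqref{eq:top}, $aw=C_k-aA$ tends to $1-A-aA-A\ln r$. The choice of $\sigma$ says exactly that this limit is less than $a/r$. Fix a ladder fine enough that $w<1/r$.

For a small rational $\zeta>0$, the actions are as follows.
\[
\begin{array}{cccc}
\text{action}&\text{owner}&\text{weight}&\text{cost}\\\hline
u_t\ (0\le t\le k)&1&w_t&aw_t\\
v_t\ (0\le t\le k)&2&w_t-\delta_t&\zeta^2\\
v&2&1-w&\zeta(1-w)
\end{array}
\]
The reward is the total selected weight, except that $v_t$ does not count when $u_t$ is selected. This is a weighted partition matroid rank function, hence GS. The actions of agent 2 have total weight $1-\sum_t\delta_t=A$.

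The profile $\{u_0,\dots,u_k,v\}$ is an equilibrium of $(a,\zeta)$: each selected action exactly covers its cost, and the others add nothing. Thus $\OPT\ge\sigma-\zeta$.

Let $D$ be a demand equilibrium of a contract $\beta$. If $D$ contains no $u_t$, its reward is at most $A$. Otherwise $\beta_1\ge a$. Let $t$ be the largest index with $u_t\in D$.
\begin{itemize}
\item If $\beta_2<\zeta$, then $v\notin D$, and the utility is at most $(1-a)w\le A$.
\item If $\beta_2\ge\zeta$, replacing $u_t$ by $v_t$ raises the potential by at least $b_t\delta_t/\beta_1-\delta_t-\zeta$. Hence $\beta_1\ge b_t-\zeta/\delta_t$. Since $f(D)\le A+\sum_{l\le t}\delta_l=R_t$, the utility is at most $A+\zeta/\delta_t$.
\end{itemize}
Letting $\zeta\to0$ shows that $\Gamma_2(\GS)\ge\sigma/A=r$.
\end{proof}

\subsection{XOS and Subadditive Rewards}

\begin{theorem}\label{thm:xos}
Every XOS instance, and every two-agent subadditive instance, has $\OPT\le\rho\cdot\DEM$. Moreover, $\Gamma_n(\XOS)=\Gamma_2(\SA)=\rho$ for all $n\ge2$.
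\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $(\alpha,S)$ be optimal with positive utility. Scale so that $U=1$, and put $Y=f(S)$. There are $x_i\ge0$ with sum $Y$ such that $f(S_R)\ge x(R)$ for all $R\subseteq[n]$. For XOS rewards, sum the supporting prices of $S$ over each $S_i$. For two agents with subadditive rewards, take $x_1=f(S_1)$ and $x_2=Y-x_1$. In both cases $c(S_i)\le\alpha_i(Y-f(S_{-i}))\le\alpha_ix_i$.

Lemma~\ref{lem:eq}(a) with $b=1-1/x(R)$ gives
\begin{equation}\label{eq:group}
\alpha(R)\ge\chi(x(R))\quad\text{whenever }x(R)\ge1,\qquad\text{where }\chi(y)=1-\frac{1+\ln y}y.
\end{equation}
Suppose that $(1-|\alpha|)Y>\rho$. Taking $R=[n]$ yields $1+\ln Y>\rho$, so $Y>8.5$.

\smallskip\noindent\emph{Case 1: some agent $h$ has $y:=Y-x_h<3/2$.}
Put $s=1-\alpha_h$ and $a=|\alpha|-\alpha_h$. Lemma~\ref{lem:eq}(b) with $b=1-s/\rho$ gives $(1-s/\rho)(Y-y)\le(1-s)Y+\ln\rho$. Since $\ln\rho=\rho-2$, this rearranges to
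\[
(\rho-1)(sY-\rho)\le\rho(y-1)-sy.
\]
Our supposition reads $(s-a)Y>\rho$, so $sY-\rho>aY\ge\rho a/s$. Therefore
\[
\rho(y-1)>sy+\rho(\rho-1)\frac as\ge2\sqrt{\rho(\rho-1)\,ay}.
\]
In particular $y>1$, and \eqref{eq:group} gives $ay\ge y-1-\ln y$. Squaring, we obtain
\[
0.367>\frac\rho{4(\rho-1)}>\frac{y-1-\ln y}{(y-1)^2}=\int_0^1\frac{t\,dt}{1+t(y-1)}\ge2-4\ln\frac32>0.378,
\]
a contradiction.

\smallskip\noindent\emph{Case 2: $x_i\le Y-3/2$ for all $i$.}
Some $R$ has $3/2\le x(R)\le Y-3/2$. Take a single agent if some $x_i\ge3/2$, and otherwise add agents until the sum first reaches $3/2$. Passing to the complement if needed, assume $y:=x(R)\le Y/2$.

The derivative $\chi'(t)=(\ln t)/t^2$ increases up to $\sqrt{\mathrm e}$ and then decreases, and $\chi'(3/2)>\chi'(4)$. Hence $\chi'(t)\ge\chi'(Y-t)$ for $t\in[3/2,Y/2]$. By \eqref{eq:group},
\[
|\alpha|\ge\chi(y)+\chi(Y-y)\ge\chi(3/2)+\chi(Y-3/2).
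\]
Write $t=Y-3/2>7$. As $\chi(3/2)>0.063$, our supposition implies
\[
\frac{\rho\,t}{t+3/2}<1+\ln t-0.063\,t.
\]
For $t\ge14$, the left side exceeds $2.84$, while the right side is at most $\ln(1/0.063)<2.77$. On $[7,14]$, the right side is at most the affine function $\ln10+0.037t$, whose endpoint values are below $2.57$ and $2.83$. The left side is concave, with endpoint values above $2.59$ and $2.84$. This is again a contradiction.

\smallskip\emph{Lower bound.} Fix a rational $r\in(1,\rho)$. Since $r-\ln r<2$, there is a rational $\theta$ with $\mathrm e^{r-1}<\theta<\mathrm er$. In particular $\theta>r$. Take a rational $A>0$ so small that $b_0=1-\theta A>0$ and $a:=1-rA\ge\ln(\theta/r)$. By \eqref{eq:ladder} and \eqref{eq:top}, a fine enough ladder satisfies
\begin{equation}\label{eq:xosladder}
C_k<a\qquad\text{and}\qquad aR_t-C_t\le aA\quad\text{for all }t.
\end{equation}
Agent 1 owns $u$, of cost $a$, and $u_0,\dots,u_k$, of costs $C_0,\dots,C_k$. Agent 2 owns $v$ and $v'$, each of cost $\zeta A$. The reward is the XOS function
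\[
f(X)=\max\Big\{\ind[u\in X]+A\,\ind[v\in X],\ \ \max_tR_t\,\ind[u_t\in X]+A\,\ind[v'\in X]\Big\}.
\]
The profile $\{u,v\}$ is an equilibrium of $(a,\zeta)$. Agent 1 obtains $aA$ and cannot do better, by \eqref{eq:xosladder}. Agent 2 exactly covers the cost of $v$, and $v'$ adds nothing. Thus $\OPT\ge rA-\zeta$.

A demand equilibrium of $\beta$ has no redundant action, so it is contained in $\{u,v\}$ or in some $\{u_t,v'\}$. It omits $u$, since $\{u_k\}$ and $\{u_k,v'\}$ give the rewards of $\{u\}$ and $\{u,v\}$ at lower cost to agent 1. If it contains $u_t$, then $\beta_1\ge b_t$, by comparison with $u_{t-1}$ (or with no action if $t=0$). Its utility is then at most $(1-b_t)(R_t+A)\le A+\theta A^2$. If it contains no $u_t$, its reward is at most $A$. Letting $\zeta\to0$ and then $A\to0$ shows that $\Gamma_2(\XOS)\ge r$.
\end{proof}

\begin{proposition}\label{prop:sa}
$\Gamma_n(\SA)=\Theta(\sqrt n)$.
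\end{proposition}

\begin{proof}
The algorithm of~\cite[Section 4.3]{EFMS26} obtains utility at least $\OPT/(8000\sqrt n)$ for subadditive rewards. Each of its candidates is a single-agent best response or the answer to a demand query at a block contract. All of them are demand equilibria, which gives the upper bound.

The lower bound is modeled on the subadditive example of~\cite{DEFK23}. Each agent has one action, of cost $1/(2n)$. For $X\ne\emptyset$, let $f(X)=1+|X|/\lceil\sqrt n\rceil+\ind[X=T]$, which is subadditive. Shares of $1/(2n)$ sustain $T$, so $\OPT\ge\sqrt n/4$.

A demand equilibrium $D$ of a contract with $|\beta|\le1$ has nonnegative potential. By the Cauchy--Schwarz inequality,
\[
2+\frac{|D|}{\sqrt n}\ge f(D)\ge\sum_{i\in D}\frac1{2n\beta_i}\ge\frac{|D|^2}{2n}.
\]
Thus $|D|\le4\sqrt n$, and $\DEM\le6$.
\end{proof}

\subsection{Submodular Rewards}\label{sec:submod}

Theorems~\ref{thm:fptas} and~\ref{thm:xos} give a $(\rho+\eps)$-approximation for submodular rewards and fixed $n$. A direct construction shows that two agents are strictly harder here than under GS rewards.

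\begin{proposition}\label{prop:submod}
Let $\gamma<2.357\ldots$, the larger root of $r-\ln r=3/2$. Every randomized $\gamma$-approximation for two agents with submodular rewards makes $2^{\Omega(m)}$ value and demand queries.
\end{proposition}

\begin{proof}
Choose rationals $r>\max\{\gamma,1\}$ and $\theta$ with $\mathrm e^{r-1}<\theta<\sqrt{\mathrm e}\,r$. Put $a=1-rA$, $b_0=1-\theta A$ and $h=A/2$. As in \eqref{eq:xosladder}, for small $A$ and a fine ladder we have $C_k<a$ and $aR_t-C_t\le ah$ for all $t$. Since $C_0=b_0/\theta$, we may also assume $a+C_0>1+h$.

Agent 1 owns $u$ and $u_0,\dots,u_k$, with the same costs as before. Agent 2 owns $v$ and $v'$, each of cost $\zeta h$. Let $V$ and $V'$ be sets of measure $h$, disjoint from each other and from $[0,1]$. Let $f_0$ be the coverage function in which
\[
u\text{ covers }V'\cup[0,1-h],\quad u_t\text{ covers }V\cup[0,R_t-h],\quad v\text{ covers }V,\quad v'\text{ covers }V\cup V'.
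\]
Give agent 1 another $2\ell$ actions, called keys. Let $Z$ consist of the keys, $v$ and $v'$, and put $\varphi(s)=s(2|Z|+1-s)$. For a small $\eta>0$ and a uniformly random set $H$ of $\ell$ keys, define
\begin{align*}
f^\circ(X)&=f_0(X)+\eta\,\varphi(|X\cap Z|)+\eta\,\ind[v'\in X],\\
f^H(X)&=f^\circ(X)-\eta\,\ind[X\cap Z=H\cup\{v'\}].
\end{align*}
Both are monotone and submodular, because $\varphi$ has increments at least $2$ and second differences $-2$. Each key costs $a\eta(\varphi(\ell+1)-\varphi(\ell))$. Choose $\eta$ so that $f^\circ-f_0\le A^2<h$.

Under $f^H$, the profile $H\cup\{u,v\}$ is an equilibrium of $(a,\zeta)$. Agent 1's problem separates into his keys and his other actions. Against $v$, any $\ell$ keys are optimal, and so is $u$. Agent 2 is indifferent between $v$ and $v'$, and gains nothing from taking both or neither. The utility of this pair is at least $rA-\zeta$.

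Now consider an equilibrium of a contract $\beta$ under $f^\circ$. Agent 2 does not play $\{v\}$, since $\{v'\}$ has the same cost and a larger reward. Agent 1 then does not take $u$. Together with some $u_t$ it costs more than $1+h\ge f_0$, and without one it can be replaced by the cheaper $u_k$ at no loss of reward. So he takes at most one $u_t$, and only if $\beta_1\ge b_t$. In that case $f_0\le R_t+h$, and otherwise $f_0\le A$. The utility is therefore at most $A+(\theta+1)A^2$.

For small $A$ and $\zeta$, the ratio of the two utilities exceeds $\gamma$. Apply Lemma~\ref{lem:yao} with $\xi=1/\binom{2\ell}\ell$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:class}}\label{app:class}

Write $g$ for $g^\circ$ or $g^H$, and $\hat f$ for the corresponding reward. If $y$ attains $g(X)$, then Lemma~\ref{lem:trade} and \eqref{eq:slope} give
\begin{equation}\label{eq:close}
F(y)\le F(x)+C/2,\qquad F(x)\le g(X)\le F(x)+C.
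\end{equation}

\paragraph{Monotonicity.}
Let $y$ attain $g(X)$, and obtain $X'$ by adding an action of $B^j$. If $y+e_j$ is feasible for $X'$, it shows that $g(X')\ge g(X)$. Otherwise it violates the upper bound in \eqref{eq:adm}, so $y_j=|X'^j\cup H^j|\ge x_j+1$. Then $y$ is feasible for $X'$. Its value does not decrease, because $\psi_j$ is increasing on $(-\infty,0]$. Since $g\ge0$, the function $\hat f$ is monotone too.

\paragraph{Subadditive rewards.}
We first show that $F(x+x')\le F(x)+F(x')$. Take an optimal $(\mu,\ell)$ for $x+x'$. Split each set $D$ at random, sending $j$ to the first part with probability $x_j/(x_j+x'_j)$. Split $\ell_j$ in the same proportion. Types with $x_j+x_j'=0$ are unused and can be ignored. The two resulting solutions are feasible for $x$ and $x'$, and subadditivity of $f$ gives the claim. For nonempty $X$ and $X'$, \eqref{eq:close} now yields
\[
\hat f(X\cup X')\le F(x+x')+2C\le\hat f(X)+\hat f(X').
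\]

\paragraph{XOS rewards.}
Fix $X\ne\emptyset$. Let $y$ attain $g(X)$, let $(\mu,\ell)$ attain $F(y)$, and put $z=x-y$. Let $q^D$ be supporting prices of $D$ under $f$, and define
\[
v_j=\frac1{y_j}\Big(P\ell_j+\sum_{D\ni j}\mu_Dq^D_j\Big),
\]
with $v_j=0$ if $y_j=0$. Then $v\cdot y=F(y)$. Also $F(y')\ge v\cdot y'$ for $0\le y'\le y$. To see this, keep each $j\in D$ with probability $y'_j/y_j$, and scale $\ell_j$ by the same factor.

Choose $E^j\subseteq X^j$ of size $z_j^+$, and let $E=\bigcup_jE^j$. In the planted case choose $E^j$ outside $H$, which \eqref{eq:adm} permits. Define prices $q$ on $X$, equal to $P$ on $E$ and to $v_j$ on $X^j\setminus E^j$. Since $|X^j\setminus E^j|\le y_j$ and $|E^j|\le L/2$, \eqref{eq:close} gives
\[
q(X)\le F(y)+C/2\le\hat f(X).
\]

For $X'\subseteq X$, let $y'_j=y_j-|X^j\setminus(X'\cup E)|$. This vector is feasible for $X'$. Indeed, if $z_j\ge0$, then $y'_j=|X'^j\setminus E^j|$, which in the planted case lies between $|X'^j\cap H^j|$ and $x'_j$. If $z_j<0$, then $y'_j=x'_j+|z_j|$, and in the planted case $|z_j|\le|H^j\setminus X|\le|H^j\setminus X'|$.

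Passing from $(X,y)$ to $(X',y')$ lowers $F$ by at most $v\cdot(y-y')$. It lowers $\psi_j$ by at most $P|E^j\setminus X'|$, since $\psi_j'\le P$ on $[0,\infty)$. Hence
\[
g(X)-g(X')\le q(X\setminus X').
\]
Raise one price until $q(X)=\hat f(X)$. The last inequality still holds, and it now says that $q(X')\le\hat f(X')$ for every nonempty $X'\subseteq X$. So $q$ supports $X$.

\paragraph{Gross substitutes rewards.}
A set function is GS exactly when it is \Mn-concave~\cite{FY03}. We use the following facts about \Mn-concave functions on integer vectors~\cite[Chapter 6 and Section 9.6]{Mur03}. The closure statements assume that the result is never $+\infty$ and not identically $-\infty$, which holds in each use below.
\begin{enumerate}
\item Separable concave functions on integer boxes, bounded or not, are \Mn-concave. The class is closed under direct sums, supremal convolution, and addition of a concave function of the sum of the coordinates.
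\item An \Mn-concave function has a supergradient at every point where it is finite.
\item Consider a directed graph with disjoint sets of entrances and exits, and an integer interval of allowed flows on each arc. Let $\Psi$ be an \Mn-concave function of the net inflows at the exits. Maximize $\Psi$ over allowed integer flows with prescribed net outflows at the entrances and conservation at all remaining vertices. The maximum is an \Mn-concave function of the prescribed outflows.
\end{enumerate}

Let $F_{\mathbb Z}$ be defined by \eqref{eq:F} with integral $\mu$ and $\ell$. It is the convolution of $N$ copies of $f$, the function $P\sum_j\ell_j$ on $\{0,\dots,L\}^T$, and the zero function on $\mathbb Z^T_{\ge0}$. It is therefore \Mn-concave. Let $\lambda$ be a supergradient of $F_{\mathbb Z}$ at $y$. Monotonicity gives $\lambda\ge0$, and
\[
F_{\mathbb Z}(y)-\lambda\cdot y=N\max_D\big(f(D)-\lambda(D)\big)+L\sum_j(P-\lambda_j)^+\ge F(y)-\lambda\cdot y,
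\]
where the inequality is weak duality. Hence $F=F_{\mathbb Z}$ on $\mathbb Z^T_{\ge0}$. It follows that $\Psi(y,z)=F(y)+\sum_j\psi_j(z_j)$, with value $-\infty$ unless $y\ge0$, is \Mn-concave.

Build a network with one entrance for each action. For each type $j$, add two internal vertices $a_j,\bar a_j$ and two exits $t_j,o_j$. The net inflows at $t_j$ and $o_j$ are $y_j$ and $z_j$. The arcs are as follows.
\[
\begin{array}{ll}
\text{arc}&\text{allowed flow}\\\hline
\text{each action of }H^j\to a_j&[0,1]\\
\text{each action of }B^j\setminus H^j\to\bar a_j&[0,1]\\
a_j\to t_j&[0,h_j]\\
o_j\to a_j,\quad\bar a_j\to t_j,\quad\bar a_j\to o_j&[0,\infty)
\end{array}
\]
Let each action of $X$ supply one unit. The flow on $a_j\to t_j$ can be any integer from $|X^j\cap H^j|$ to $h_j$. Independently, the flow on $\bar a_j\to t_j$ can be any integer from $0$ to $|X^j\setminus H^j|$. So the attainable vectors $y$ are exactly those satisfying \eqref{eq:adm}, and conservation gives $z=x-y$. By fact 3, $g^H$ is \Mn-concave. Adding arcs $o_j\to t_j$ with unrestricted integer flow proves the same for $g^\circ$.

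Finally, $\hat f(X)=g(X)-g(\emptyset)+(C+g(\emptyset))\min\{|X|,1\}$, so $\hat f$ is GS by fact 1.\qed

\section{Hardness for Rewards Given by Circuits}\label{app:np}

We prove the second claim of Theorem~\ref{thm:lift} by the method of~\cite{DV12}, using two known results. First, if a randomized polynomial-time algorithm decides satisfiability for formulas promised to have at most one satisfying assignment, then $\mathrm{NP}=\mathrm{RP}$~\cite{VV86}. Second, given $M$ distinct points of $\mathbb F_q^2$, one can list all polynomials of degree at most $k$ that pass through more than $\sqrt{kM}$ of them, in time polynomial in $M$ and $q$~\cite{GS99}.

Take such a formula on $k$ variables. Choose $\kappa=O(\sqrt k)$ large enough for Lemma~\ref{lem:sound} and for $L>8Qk$. Choose a prime $q$ between $44QN$ and $88QN$, and identify each block with $\mathbb F_q^2$. For an assignment $\sigma\in\{0,1\}^k$, let $r_\sigma$ be the polynomial with coefficient vector $\sigma$. Define the hidden set $H(\sigma)$ by
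\[
H^j(\sigma)=\{(t,r_\sigma(t)):t=1,\dots,h_j\}.
\]
The reward is $f^{H(\sigma)}$ if $\sigma$ satisfies the formula, and $f^\circ$ if the formula is unsatisfiable.

\paragraph{Value queries.}
Given $X$, run the list decoder on every $X^j$ of size at most $2N$, and test the listed assignments against the formula. Since $L/2>\sqrt{2Nk}$, this finds the satisfying assignment $\sigma$ whenever $X$ touches $H(\sigma)$. If $\sigma$ is found, return $f^{H(\sigma)}(X)$. Otherwise return $f^\circ(X)$, which is correct by Lemma~\ref{lem:touch}. By Lemma~\ref{lem:trade}, either value can be computed from at most $(L+1)^d$ linear programs of constant size.

\paragraph{Demand queries.}
Find a demanded set $X$ of $f^\circ$ by enumerating all count vectors and taking the cheapest actions in each block. Run the decoder on $X$. If no satisfying assignment appears, the true reward agrees with $f^\circ$ at $X$ and is nowhere larger, so $X$ is a correct answer. Otherwise $H(\sigma)$ is known. We then enumerate the counts in the $2d$ sets $H^j(\sigma)$ and $B^j\setminus H^j(\sigma)$.

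\medskip
Both procedures run in polynomial time, so they yield circuits that can be constructed from the formula. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, a $\gamma$-approximation has utility above $N(U+\delta)$ exactly when the formula is satisfiable. A polynomial-time $\gamma$-approximation would therefore imply $\mathrm{NP}=\mathrm{RP}$.\qed

\begin{thebibliography}{99}
\small
\bibitem{DDPP24} R. Deo-Campo Vuong, S. Dughmi, N. Patel, and A. Prasad. On supermodular contracts and dense subgraphs. SODA, 2024.
\bibitem{DV12} S. Dobzinski and J. Vondr\'ak. From query complexity to computational complexity. STOC, 2012.
\bibitem{DEFK21} P. D\"utting, T. Ezra, M. Feldman, and T. Kesselheim. Combinatorial contracts. FOCS, 2021.
\bibitem{DEFK23} P. D\"utting, T. Ezra, M. Feldman, and T. Kesselheim. Multi-agent contracts. STOC, 2023.
\bibitem{DEFK25} P. D\"utting, T. Ezra, M. Feldman, and T. Kesselheim. Multi-agent combinatorial contracts. SODA, 2025. arXiv:2405.08260.
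\bibitem{Lifting} P. D\"utting, T. Ezra, M. Feldman, and T. Kesselheim. Black-box lifting and robustness theorems for multi-agent contracts. arXiv:2511.19358, 2025.
\bibitem{DRT19} P. D\"utting, T. Roughgarden, and I. Talgam-Cohen. Simple versus optimal contracts. EC, 2019.
\bibitem{EFMS26} T. Ezra, M. Feldman, M. Molina, and M. Schlesinger. Sources of complexity in multi-agent combinatorial contracts. arXiv:2611.41397, 2026.
\bibitem{EqualPay} M. Feldman, Y. Gal-Tzur, T. Ponitka, and M. Schlesinger. Equal-pay contracts. arXiv:2601.15478, 2026.
\bibitem{OneAction} M. Feldman, Y. Gal-Tzur, T. Ponitka, and M. Schlesinger. One action too many: Inapproximability of budgeted combinatorial contracts. ITCS, 2026.
\bibitem{FSS26} M. Feldman, M. Schlesinger, and S. Shani. Settling the complexity landscape of multi-agent contracts with binary actions. arXiv:2609.34665, 2026.
\bibitem{FY03} S. Fujishige and Z. Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28(3), 2003.
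\bibitem{GS99} V. Guruswami and M. Sudan. Improved decoding of Reed--Solomon and algebraic-geometry codes. \emph{IEEE Transactions on Information Theory}, 45(6), 1999.
\bibitem{Hol82} B. Holmstr\"om. Moral hazard in teams. \emph{Bell Journal of Economics}, 13(2), 1982.
\bibitem{MS96} D. Monderer and L. S. Shapley. Potential games. \emph{Games and Economic Behavior}, 14(1), 1996.
\bibitem{Mor65} J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bulletin de la Soci\'et\'e Math\'ematique de France}, 93, 1965.
\bibitem{Mur03} K. Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.
\bibitem{Ney97} A. Neyman. Correlated equilibrium and potential games. \emph{International Journal of Game Theory}, 26(2), 1997.
\bibitem{Rag08} P. Raghavendra. Optimal algorithms and inapproximability results for every CSP? STOC, 2008.
\bibitem{VV86} L. G. Valiant and V. V. Vazirani. NP is as easy as detecting unique solutions. \emph{Theoretical Computer Science}, 47, 1986.
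\bibitem{Von13} J. Vondr\'ak. Symmetry and approximability of submodular maximization problems. \emph{SIAM Journal on Computing}, 42(1), 2013.
\end{thebibliography}

\end{document}
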